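\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\title{Spectrum and bit-flip rate of dissipative cat qubits\\ at arbitrary photon loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For small $\epsilon$, Liang and Robin proved that the generator
$\cL_\epsilon=D[a^2-\alpha^2]+\epsilon D[a]$ has an exponentially small bit-flip rate. We treat all values of $\epsilon$. For every $\alpha,\epsilon>0$, the whole spectrum is real and semisimple, and the bit-flip eigenvalue is simple and gives the spectral gap. We find its leading asymptotics as $\alpha\to\infty$, with $\epsilon$ an arbitrary function of $\alpha$. Exponential suppression persists exactly up to the threshold $\epsilon=2\alpha^2$, where the gap is of order $\alpha$ and is described by a quartic potential. We then add a Kerr term and a detuning, and prove a formula for the rate, with its prefactor, throughout the bistable phase.
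\end{abstract}

\section*{Introduction}

A dissipative cat qubit exposed to photon loss is modelled by
\[
\frac{\mathrm d\rho}{\mathrm dt}=\cL_\epsilon\rho,\qquad
\cL_\epsilon=D[a^2-\alpha^2]+\epsilon D[a],
\]
where $a$ is the annihilation operator, $\alpha>0$, and
$D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. The parameter $\epsilon$ is the one-photon loss rate in units of the two-photon loss rate.

When $\epsilon=0$, the state converges to the qubit spanned by the coherent states $\ket{\pm\alpha}$ \cite{mirrahimi,azouit}. When $\epsilon>0$, the populations of these two states equalize at a rate $\lambda$, which we call the bit-flip rate. (Physicists often use this name for $\lambda/2$.) The closest earlier work is that of Liang and Robin \cite{LR}. For large $\alpha$ and for $\epsilon$ below a small constant, they isolate two eigenvalues $0$ and $-\lambda$ in a disk of radius $O(\epsilon)$, and prove
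\begin{equation}\label{eq:LR}
0\le\lambda\le C\epsilon\alpha^62^{-\alpha^2/4}.
\end{equation}

Much more has been predicted. Second-order perturbation theory in $\epsilon$ gives $\lambda\approx2\epsilon\alpha^2e^{-4\alpha^2}+\epsilon^2e^{-2\alpha^2}$ \cite{dubovitskii}. For large $\epsilon$, the same equation describes a degenerate parametric oscillator. In the generalized $P$-representation \cite{DG} it has an explicit stationary density \cite{DMW} and becomes a diffusion on a square \cite{WC}. Drummond and Kinsler derived a tunneling time from this picture by a potential-barrier approximation \cite{DK,KD}. Near threshold, one expects a one-dimensional diffusion in a quartic potential \cite{DDC,HKA}. With a Kerr term and a detuning, the rate has been computed by instanton methods \cite{TK,carde} and by barrier approximations for a complex potential \cite{sun,mylnikov}. These computations do not control their errors.

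Here we remove the restriction on $\epsilon$ in \cite{LR}. Section~1 sets up the semigroup and the coherent-state kernel. In Section~2, we show that for all $\alpha,\epsilon>0$ the generator $\cL_\epsilon$ has exactly the spectrum of the self-adjoint diffusion operator. We then determine its gap on both sides of the threshold $\epsilon=2\alpha^2$ and in the critical window. In Section~3, we add the Hamiltonian terms. The diffusion operator then has complex coefficients, and no variational principle is available. We instead construct an almost stationary operator by integrating along a spiral, and compute the flux leaving it by trace-norm estimates. This confirms the barrier approximation and gives its replacement when loss and detuning are of order one.

\section{Functional spaces and coherent-state kernel}

Let $\mathcal H=\ell^2(\mathbb N)$, $N=a^\dagger a$, $L=a^2-\alpha^2$ and $J=(-1)^N$. We write $P_M$ for the projection onto the Fock levels $0,\dots,M$, and $\ket z$ for a normalized coherent state. Let $\mathcal K_1$ be the space of trace-class operators, and $\mathcal S$ the subspace of rapidly decreasing Fock matrices. For $\epsilon>0$ and $K,\Delta\in\mathbb R$, set
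\begin{gather*}
\cL=\cL_\epsilon-\tfrac i2[KL^\dagger L+\Delta N,\,\cdot\,],\\
\beta=2\alpha^2,\qquad c=1+iK,\qquad
\mu=\frac{\epsilon+i\Delta}{2c},\qquad \eta=\frac\mu{\alpha^2}.
\end{gather*}
For $K=\Delta=0$, we have $\cL=\cL_\epsilon$ and $\eta=\epsilon/\beta$. On $\mathcal S$,
\begin{equation}\label{eq:L}
\cL\rho=\tfrac c2[L\rho,L^\dagger]+c\mu[a\rho,a^\dagger]
+\tfrac{\bar c}2[L,\rho L^\dagger]+\bar c\bar\mu[a,\rho a^\dagger].
\end{equation}
Asymptotic statements refer to sequences of parameters with $\alpha\to\infty$, so we may pass to subsequences in their proofs. Positive constants $C,c_0$ may change from line to line, but not along the sequence.

\begin{prop}\label{prop:semigroup}
The closure of $\cL|_{\mathcal S}$ in $\mathcal K_1$, still denoted by $\cL$, generates a completely positive trace-preserving semigroup $T_t$. It has compact resolvent, and every state $\rho$ satisfies
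\begin{equation}\label{eq:number}
\Tr(NT_t\rho)\le1+|c|\alpha^2+1/t.
\end{equation}
\end{prop}
\begin{proof}
Let $\cL_M$ be the bounded Lindbladian obtained by replacing $L,a$ with $LP_M,aP_M$ in \eqref{eq:L}. Then $\cL_M\to\cL$ on $\mathcal S$. Since $L$ and $a$ preserve the range of $P_M$, we have $\cL_M^*(N^k)=P_M\cL^*(N^k)P_M$. The operator $\cL^*(N^k)$ is $-2kN^{k+1}$ plus a band matrix with entries $O(N^k)$, so it is bounded above.

Hence, if $\rho$ is a finitely supported state, all moments of $(1-\cL_M)^{-1}\rho$ are bounded in $M$. A subsequence converges in $\mathcal S$ to a solution of $(1-\cL)\rho'=\rho$. Thus $(1-\cL)\mathcal S$ is dense. By the Trotter--Kato theorem \cite[Theorem III.4.9]{EN}, $e^{t\cL_M}$ converges strongly to a semigroup generated by the closure of $\cL$.

Next,
\[
\cL^*(N)=-2N(N-1)-\epsilon N+\alpha^2(ca^{\dagger2}+\bar ca^2)
\le-N(N-1)+|c|^2\alpha^4.
\]
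Jensen's inequality and comparison with the resulting Riccati equation give \eqref{eq:number} for the truncated dynamics, and then for $T_t$ by lower semicontinuity. So $T_t$ is compact for every $t>0$, and the resolvent is compact.
\end{proof}

Following \cite{DG}, consider the entire $\mathcal S$-valued function
\begin{equation}\label{eq:kernel}
\Lambda(x,y)=\frac{\ket{\alpha x}\bra{\alpha\bar y}}{\langle\alpha\bar y|\alpha x\rangle},
\qquad\text{for which}\quad
\|e^{\beta xy}\Lambda\|_1=e^{\alpha^2|x+\bar y|^2/2}.
\end{equation}
It satisfies $a\Lambda=\alpha x\Lambda$, $\Lambda a^\dagger=\alpha y\Lambda$,
$a^\dagger\Lambda=(\alpha y+\alpha^{-1}\partial_x)\Lambda$ and
$\Lambda a=(\alpha x+\alpha^{-1}\partial_y)\Lambda$. Substitution in \eqref{eq:L} gives
\begin{equation}\label{eq:G}
\cL\Lambda=\mathcal G\Lambda,\qquad
\mathcal Gf=\frac c{2w}\partial_x\big((1-x^2)wf_x\big)
+\frac{\bar c}{2w}\partial_y\big((1-y^2)wf_y\big),
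\end{equation}
where $w=w_0e^{\beta xy}$ and $w_0=(1-x^2)^{\mu-1}(1-y^2)^{\bar\mu-1}$.

We will need the mass of $w$. For $|\eta|<1$, define $n>0$ and $\chi\in(-\frac\pi2,\frac\pi2)$ by $n+\eta=e^{i\chi}$, and put
\begin{equation}\label{eq:Z}
Z=\frac{|\Gamma(\mu)|^2\alpha^{-4\re\mu}}{4\sqrt{n\cos\chi}}\,
e^{\beta(\cos\chi+\chi\sin\chi)},\qquad
I(\eta)=\int_0^\infty\log_+\frac1{|s+\eta|}\dd s.
\end{equation}
If $K$ is fixed and $\epsilon$ and $\cos\chi$ are bounded below, Stirling's formula gives
\begin{equation}\label{eq:stirling}
Z\asymp e^{\beta I(\eta)}\big/\big(|\mu|\sqrt n\big).
\end{equation}
For $0<\eta<1$, we have $I(\eta)=1-\eta+\eta\log\eta\ge(1-\eta)^2/2$. Finally, let
\[
m_j=\frac{\Gamma(\frac{j+1}2)\Gamma(\mu)}{2\Gamma(\frac{j+1}2+\mu)},\qquad
\omega_j=\frac{\beta^j}{j!}|m_j|^2.
\]
When $\re\mu>0$, $m_j=\int_0^1x^j(1-x^2)^{\mu-1}\dd x$.

\begin{lemma}\label{lem:series}
Assume that $|\eta|<1$, $\alpha n\to\infty$ and $n':=\cos\chi+\re\eta\ge c_0$. Then, for each fixed $\delta>0$,
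\[
\sum_{j\ \mathrm{even}}\omega_j\sim\sum_{j\ \mathrm{odd}}\omega_j\sim\frac Z2,\qquad
\sum_{|j/\beta-n|>\delta}(1+j)\omega_j=o(Z).
\]
\end{lemma}
\begin{proof}
The duplication formula gives
\[
\omega_{2\nu}=\frac{\sqrt\pi}4|\Gamma(\mu)|^2\frac{\Gamma(\nu+\frac12)}{\Gamma(\nu+1)}g(\nu),
\qquad g(\nu)=\frac{\alpha^{4\nu}}{|\Gamma(\nu+\mu+\frac12)|^2}.
\]
Note that $\cos\chi=(n+n')/2$ is bounded below. By Stirling's formula, locally uniformly in $s$,
\[
g(\alpha^2n+\alpha s)\sim\frac{\alpha^{-4\re\mu}}{2\pi}
e^{\beta(\cos\chi+\chi\sin\chi)}e^{-s^2\cos\chi}.
\]
With $r=(\nu+\frac12)/\alpha^2$, we also have
$g(\nu)/g(\nu+1)=|r+\eta|^2=1+(r-n)(r+n')$. Therefore
$g(\nu)\le Cg(\alpha^2n)e^{-c_0|\nu-\alpha^2n|/\alpha}$, which proves the tail bound.

The factor $\Gamma(\nu+\frac12)/\Gamma(\nu+1)$ is bounded and asymptotic to $\nu^{-1/2}$. So the terms with $\nu\le\alpha^2n/2$ contribute $O(\alpha ne^{-c_0\alpha n/2})Z=o(Z)$. For each parity, the remaining terms form a dominated Riemann sum for $\int e^{-s^2\cos\chi}\dd s$, which gives $Z/2$.
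\end{proof}

\section{Spectrum of $\cL_\epsilon$ and diffusion operator $\mathcal G$}

In this section $K=\Delta=0$.

\subsection{Main results}

\begin{theorem}[Spectrum of $\cL_\epsilon$]\label{thm:spectrum}
Let $\alpha,\epsilon>0$. The spectrum of $\cL_\epsilon$ on $\mathcal K_1$ consists of real semisimple eigenvalues $-\lambda_j$. Counted with multiplicity, they are the eigenvalues of $\mathcal G$ on $L^2([-1,1]^2,w)$, and
\[
0=\lambda_0<\lambda_1<\lambda_2\le\lambda_3\le\cdots\longrightarrow\infty.
\]
The eigenvectors $\rho_j$ lie in $\mathcal S$ and span a dense subspace of $\mathcal K_1$. Moreover, $J\rho_0J=\rho_0$ and $J\rho_1J=-\rho_1$.
\end{theorem}

We write $\lambda=\lambda_1$, and define
\[
\sigma=\frac{\beta-\epsilon}{\sqrt\beta},\qquad
\ell(s)=\inf_{0\ne g\in C_c^\infty(0,\infty)}
\frac{\int g'(t)^2e^{st^2-t^4/2}\dd t}{\int g(t)^2e^{st^2-t^4/2}\dd t}.
\]

\begin{theorem}[Spectral gap for all loss rates]\label{thm:gap}
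Let $\alpha\to\infty$, and let $\epsilon>0$ depend on $\alpha$ in an arbitrary way. Recall that $\eta=\epsilon/(2\alpha^2)$.
\begin{enumerate}
\item[(i)] If $\sigma\to+\infty$, then
\[
\lambda\sim\frac{1-\eta}{\sqrt{1+\eta}}\,
\frac{4\alpha^{2\epsilon}}{\Gamma(\epsilon/2)^2}\,e^{-2\alpha^2}
+2\epsilon\alpha^2e^{-4\alpha^2}.
\]
\item[(ii)] If $\sigma\to s\in\mathbb R$, then $\lambda\sim\ell(s)\,\alpha/(2\sqrt2)$.
\item[(iii)] If $\sigma\to-\infty$, then $\lambda\sim\epsilon/2-\alpha^2$.
\end{enumerate}
\end{theorem}

Every sequence has a subsequence of one of these three types. In particular, $\lambda$ is exponentially small in $\alpha^2$ if and only if $\limsup\eta<1$.

In the range considered in \cite{LR}, (i) gives $\lambda=o(\epsilon)$. Since $\mathcal S$ lies in the domain used there, $\rho_0$ and $\rho_1$ span the spectral subspace of \cite{LR}, and $\lambda$ is the number in \eqref{eq:LR}.

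\subsection{Spectral equivalence}

On $\Omega=[-1,1]^2$, close the form
\[
\int_\Omega\mathsf e(f)\,w,\qquad
\mathsf e(f)=\tfrac12\big((1-x^2)f_x^2+(1-y^2)f_y^2\big),
\]
starting from $C^\infty(\Omega)$. As $(1-x^2)w$ vanishes at $x=\pm1$, and likewise in $y$, the associated self-adjoint operator extends $-\mathcal G|_{C^\infty(\Omega)}$. This is the realization meant in Theorem~\ref{thm:spectrum}. For the weight $w_0$ it is diagonalized by products of Gegenbauer polynomials, and $w/w_0$ is bounded above and below. So its resolvent is compact. Let $(\varphi_j)$ be a real orthonormal eigenbasis, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Set $\rho_j=\int_\Omega\varphi_j\Lambda w\in\mathcal S$. By \eqref{eq:G}, $\cL_\epsilon\rho_j=-\lambda_j\rho_j$. These operators are linearly independent, because
$\Tr(a^{\dagger l}a^k\rho_j)=\alpha^{k+l}\int x^ky^l\varphi_jw$.
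If a bounded $X$ satisfies $\Tr(X\rho_j)=0$ for all $j$, the entire function $\Tr(X\Lambda)$ vanishes on $\Omega$, so $X=0$. Hence the $\rho_j$ span a dense subspace.

By Proposition~\ref{prop:semigroup}, each spectral point $z$ has a Riesz projection of finite rank. It fixes $\rho_j$ if $z=-\lambda_j$, and annihilates $\rho_j$ otherwise. By density, its range is spanned by the former. This proves the equality of spectra and semisimplicity. It also provides bounded operators $X_j$ with $\Tr(X_j\rho_k)=\delta_{jk}$. Then $\varphi_j=\Tr(X_j\Lambda)$, so each $\varphi_j$ is entire.

To study $\lambda_1$, we differentiate the eigenvalue equation, as in \cite{HS}. For $j\ge1$, the pair $(u,v)=\nabla\varphi_j\ne0$ satisfies
\begin{align*}
\lambda_ju&=-(\mathcal G-x\partial_x)u+(\tfrac\epsilon2+\beta xy)u-\tfrac\beta2(1-y^2)v,\\
\lambda_jv&=-(\mathcal G-y\partial_y)v+(\tfrac\epsilon2+\beta xy)v-\tfrac\beta2(1-x^2)u.
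\end{align*}
The right side is a bounded symmetric perturbation of two operators of the preceding type. It thus defines a self-adjoint operator with compact resolvent on $L^2((1-x^2)w)\oplus L^2((1-y^2)w)$. Let $\nu\le\lambda_1$ be its lowest eigenvalue.

The coupling is negative, so if $(u,v)$ is a ground state, then so is $(|u|,|v|)$. By interior regularity and the strong maximum principle, $|u|,|v|>0$ in the open square. Equality of the two energies then forces $uv>0$. Hence $\nu$ is simple, with a positive eigenvector.

This eigenvector is not orthogonal to $(1,1)=\nabla(x+y)$, which lies in the closed span of the $\nabla\varphi_j$. Thus $\nu=\lambda_j$ for some $j\ge1$. It follows that $\nu=\lambda_1<\lambda_2$, and that $\varphi_1$ can be chosen increasing in both variables. By simplicity,
\[
\varphi_1(x,y)=\varphi_1(y,x)=-\varphi_1(-x,-y).
\]
Since $J\Lambda(x,y)J=\Lambda(-x,-y)$, this gives the parities.
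\end{proof}

Let $\Omega_+=\Omega\cap\{x+y\ge0\}$ and $\mathcal E(f)=\int_{\Omega_+}\mathsf e(f)w$. The symmetries show that $\varphi_1=0$ on $x+y=0$, so
\begin{equation}\label{eq:var}
\lambda=\min\Big\{\mathcal E(f)\Big/\int_{\Omega_+}f^2w\ :\ f=0\text{ on }x+y=0\Big\}.
\end{equation}
Functions that are Lipschitz in $(\arcsin x,\arcsin y)$ are admissible, as one sees by truncating $x$ and $y$ near $\pm1$.

We introduce the coordinates
\[
x=\sin(\theta+\phi),\quad y=\sin(\theta-\phi),\quad
p=\sin\theta,\quad q=\sin\phi=\tau\sqrt{1-p^2}.
\]
The interior of $\Omega_+$ becomes $0<p<1$, $|\tau|<1$. We have $xy=p^2-q^2$,
$\mathsf e(f)=\frac14(f_\theta^2+f_\phi^2)$, and
\begin{gather}
w\dd x\dd y=\frac{2(1-p^2)^{\epsilon-1}(1-\tau^2)^{\epsilon-1}}{\sqrt{1-q^2}}\,
e^{\beta(p^2-q^2)}\dd p\dd\tau,\label{eq:measure}\\
\sqrt{1-p^2}\,f_p=f_\theta-\frac{\tau p}{\sqrt{1-q^2}}f_\phi,\qquad
f_\tau=\sqrt{\frac{1-p^2}{1-q^2}}\,f_\phi.\label{eq:deriv}
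\end{gather}

\subsection{Capacity estimates}

In this subsection $\sigma\to+\infty$. We use test functions for the upper bound and a family of paths for the lower bound, as in the potential theory of metastability \cite{BEGK}. Set
\[
\mathsf C=\sqrt{\frac{1-\eta}{1+\eta}}+\frac{\beta e^{-\beta}}\epsilon.
\]
The first term comes from the saddle point $(0,0)$ of $w$, and the second from the edges of the square. Expanding $e^{\beta xy}$ and using Lemma~\ref{lem:series}, we get $\int_{\Omega_+}w\sim Z$. By \eqref{eq:Z} and \eqref{eq:stirling},
\begin{equation}\label{eq:Zreal}
Z=\epsilon^{-2}e^{\beta+o(\beta)}\quad\text{if }\eta\to0,\qquad
Z\ge\frac{c_0e^{\sigma^2/2}}{\sqrt{\beta(\beta-\epsilon)}}\quad\text{if }\epsilon\ge2.
\end{equation}

\begin{lemma}\label{lem:upper}
We have $\lambda\le(1+o(1))\mathsf C/Z$.
\end{lemma}
\begin{proof}
Put $u=x+y$ and $v=x-y$. If $\epsilon\ge2$, let $\xi=\beta-\epsilon+2$ and $f=\erf(\sqrt\xi u/2)$. Then
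\[
w\le e^{\xi u^2/4-(\beta+\epsilon-2)v^2/4},\qquad
\mathsf e(f)\le\frac\xi\pi e^{-\xi u^2/2},
\]
so $\mathcal E(f)\le\sqrt{\xi/(\beta+\epsilon-2)}\sim\mathsf C$. For each fixed $R$, the strip $0\le u\le R/\sqrt\xi$ has mass $O((\xi\beta)^{-1/2})=o(Z)$. Hence $\int_{\Omega_+}f^2w\sim Z$.

If $\epsilon\le2$, take a smooth cutoff $0\le\psi\le1$, supported in $[-\frac12,\frac12]^2$ and equal to $1$ near $0$, and set
\[
f=\psi\erf(\sqrt\beta u/2)+(1-\psi)(1-e^{-\beta u}).
\]
The strip $0\le u\le R/\sqrt\beta$ has mass $O(\epsilon^{-2})$, so again $\int_{\Omega_+}f^2w\sim Z$. On $\Omega_+$ we have $\mathsf e(f)e^{\beta xy}\le C\beta^2e^{-\beta(u^2+v^2)/4}$. By Laplace's method, the square $[-\frac12,\frac12]^2$ contributes $1+o(1)$ to $\mathcal E(f)$.

By the symmetry $x\leftrightarrow y$, the rest of $\Omega_+$ contributes at most the integral over it of
\[
\beta^2(1-y^2)^{\epsilon/2-1}e^{-\beta y^2-\beta(2-y)u}.
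\]
The part $y\le\frac12$ is exponentially small, uniformly in $\epsilon$, since $x$ ranges over an interval of length $1+y$. The part $y\ge\frac12$ is at most
\[
\beta\int_{1/2}^1(1-y^2)^{\epsilon/2-1}e^{-\beta y^2}\dd y
\le\beta e^{-\beta}\Big(\frac1\epsilon+1\Big)+\beta^2e^{-\beta/4},
\]
where we used $e^{-\beta y^2}\le e^{-\beta}+\beta(1-y^2)e^{-\beta/4}$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\eta\to0$, then $\lambda\ge(1-o(1))\mathsf C/Z$.
\end{lemma}
\begin{proof}
Let $f=\varphi_1$, $E=\mathcal E(f)$ and $B=[\frac12,1]^2$. Let $M>0$ be the mean of $f$ on $B$ for the weight $w_0$. On $[\frac12,1]$, the Jacobi form with coefficient $(1-x)(x-\frac12)$ and weight $(1-x)^{\mu-1}$ has gap $\mu+1\ge1$. Tensorizing, and using $(1+x)^{\mu-1}=e^{o(\beta)}$ and $xy\ge\frac14$ on $B$, we obtain
\begin{equation}\label{eq:box}
\int_B(f-M)^2w_0\le e^{-\beta/4+o(\beta)}E.
\end{equation}
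On $\Omega_+\setminus B$ we have $xy\le\frac12$, and by monotonicity
$0\le f(x,y)\le f(\frac{1+|x|}2,\frac{1+|y|}2)$. Therefore
$\int_{\Omega_+\setminus B}f^2w\le e^{\beta/2+o(\beta)}\int_Bf^2w_0$.
Together with \eqref{eq:Zreal}, \eqref{eq:box} and $\int w_0\le\epsilon^{-2}e^{o(\beta)}$, this yields
\[
\sqrt{E/\lambda}=\|f\|_{L^2(\Omega_+,w)}
\le(1+o(1))M\sqrt Z+e^{3\beta/8+o(\beta)}\sqrt E.
\]
Lemma~\ref{lem:upper} gives $\lambda\le e^{-\beta+o(\beta)}$, so the last term can be absorbed. Thus $\lambda\ge(1-o(1))E/(M^2Z)$.

It remains to bound $E/M^2$ from below. Apply the Cauchy--Schwarz inequality along the curves of constant $\tau$, using \eqref{eq:measure} and \eqref{eq:deriv}. For $p_1\in[0.9,0.95]$ we get
\[
E\ge\int_{-1}^1\kappa(\tau)f(p_1,\tau)^2\dd\tau,\qquad
\kappa(\tau)=\frac{(1-\tau^2)^{\epsilon-1}e^{-\beta\tau^2}}{2r(\tau)},
\]
where
\[
r(\tau)=\int_0^{0.95}\frac{1-\tau^2+2\tau^2p^2}{\sqrt{1-\tau^2+\tau^2p^2}}\,
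(1-p^2)^{-\epsilon}e^{-\beta(1+\tau^2)p^2}\dd p.
\]
The fraction lies between $p$ and $\sqrt{1-\tau^2}+2p$. Hence
\[
\frac{c_0}\beta\le r(\tau)\le(1+o(1))
\bigg(\frac12\sqrt{\frac{\pi(1-\tau^2)}\beta}+\frac1{\beta(1+\tau^2)}\bigg).
\]
The region $0.9\le p\le0.95$ lies in $B$, because $\min(x,y)\ge2p^2-1$. On it, $\kappa\dd p\dd\tau\le e^{o(\beta)}w_0\dd x\dd y$. Averaging over $p_1$ and using \eqref{eq:box}, we find $M^2\int\kappa\le(1+o(1))E$.

The interval $|\tau|\le\frac12$ contributes at least $1-o(1)$ to $\int\kappa$. This suffices if $\epsilon\ge1/\beta$, since then $\mathsf C\to1$. If $\epsilon\le1/\beta$, the set $1-\tau^2\le\beta^{-2}$ adds at least
$(1-o(1))\beta^{1-2\epsilon}e^{-\beta}/\epsilon\sim\beta e^{-\beta}/\epsilon$.
\end{proof}

\subsection{Reduction to one dimension}

Write the measure \eqref{eq:measure} as $m(p)\dd p\,\nu_p(\mathrm d\tau)$, where $\nu_p$ is a probability measure. Let $\hat\lambda$ be the infimum of
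\[
\frac14\int_0^1(1-p^2)g'^2m\Big/\int_0^1g^2m
\]
over bounded $g\in C^1([0,1))$ with $g(0)=0$.

\begin{lemma}\label{lem:reduction}
If $\eta\to\eta_0\in(0,1]$, then
$\hat\lambda^{-1}\le\lambda^{-1}\le(1+o(1))\hat\lambda^{-1}+4/\epsilon$. Moreover, uniformly in $p$,
\begin{equation}\label{eq:m}
m(p)\sim2\sqrt{\frac\pi{\epsilon+\beta(1-p^2)}}\;e^{U(p)},\qquad
U(p)=\beta p^2+(\epsilon-1)\log(1-p^2).
\end{equation}
\end{lemma}
\begin{proof}
Testing \eqref{eq:var} with $g(\min(p,1-\delta))$ and letting $\delta\to0$ gives $\lambda\le\hat\lambda$. The density of $\nu_p$ is proportional to $e^{-V}$, where
\[
V=-(\epsilon-1)\log(1-\tau^2)+\beta q^2+\tfrac12\log(1-q^2).
\]
Since $e^{-V}\le(1-\tau^2)^{\epsilon-3/2}$ and $\epsilon\asymp\beta$, Laplace's method gives \eqref{eq:m}. It also gives, uniformly in $p$,
\[
\nu_p\big(\tau^2/(1-q^2)\big)\le C/\beta,\qquad \nu_p(V_p^2)\le C,
\]
because $|V_p|\le C\beta\tau^2/(1-\tau^2)$.

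For $\epsilon\ge3$ we have $V_{\tau\tau}\ge\epsilon(1-\tau^2)^{-2}$. The Brascamp--Lieb inequality \cite{BL} bounds the variance of $f$, under a density $e^{-V}$ with $\nabla^2V>0$, by the mean of $\langle(\nabla^2V)^{-1}\nabla f,\nabla f\rangle$. With \eqref{eq:deriv}, it gives $\operatorname{Var}_{\nu_p}(f)\le\epsilon^{-1}\nu_p(f_\phi^2)$.

Take $f=\varphi_1$ and $g(p)=\nu_p(f)$. Then $g'=\nu_p(f_p)-\operatorname{Cov}_{\nu_p}(f,V_p)$, and the preceding bounds imply
\[
\sqrt{1-p^2}\,|g'|\le\nu_p(f_\theta^2)^{1/2}+C\beta^{-1/2}\nu_p(f_\phi^2)^{1/2}.
\]
So $\frac14\int(1-p^2)g'^2m\le(1+C/\beta)\mathcal E(f)$. We conclude by integrating $\nu_p(f^2)=g^2+\operatorname{Var}_{\nu_p}(f)$ against $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $\xi=\beta-\epsilon+1$, so that $U'=2p(\xi-\beta p^2)/(1-p^2)$.

(i) We first show that $\lambda\sim\mathsf C/Z$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, only the lower bound for $\eta\to\eta_0\in(0,1]$ is missing. The Cauchy--Schwarz inequality applied to $g(p)=\int_0^pg'$ gives
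\[
\frac1{\hat\lambda}\le4\iint_{0<r<p<1}\frac{m(p)}{(1-r^2)m(r)}\dd p\dd r.
\]
Let $p_*=\sqrt{\xi/\beta}$, which stays away from $1$. On $[0,p_*]$ we have $U(r)\ge\xi r^2/2$, while $U(t/\sqrt\xi)\to t^2$ for fixed $t$. By \eqref{eq:m} and dominated convergence, the part $r\le p_*$ is at most
$(1+o(1))Z\sqrt{(\beta+\epsilon)/\xi}\sim Z/\mathsf C$.

On $[p_*,1)$ we have $U''\le-4\xi$, so
\[
\int_r^1\frac{m(p)}{m(r)}\dd p\le C\min\big(\xi^{-1/2},|U'(r)|^{-1}\big).
\]
Splitting at $r=p_*+\xi^{-1/2}$, we see that the part $r\ge p_*$ is $O(\xi^{-1}\log\sigma)$. Both this and $4/\epsilon$ are negligible compared with $Z/\mathsf C\ge c_0\xi^{-1}e^{\sigma^2/2}$. Lemma~\ref{lem:reduction} gives the claim.

The first term of $\mathsf C/Z$ is exactly the first term in (i). If $\epsilon\le1/\beta$, then $Z\sim\epsilon^{-2}e^\beta$ and the second terms are equivalent. If $\epsilon\ge1/\beta$, both second terms are negligible, since $Z\le C\beta^2e^\beta$ and $1-\eta\ge\beta^{-1/2}$.

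(ii) Set $t=\beta^{1/4}p$. By \eqref{eq:m}, $m(p)/m(0)\to e^{st^2-t^4/2}$ locally uniformly in $t$. Compactly supported test functions give $\limsup4\hat\lambda/\sqrt\beta\le\ell(s)$.

For the converse, integrate the derivative of $p(1-p^2)g^2e^U$. As $|\xi|\le C\sqrt\beta$, this gives
\[
2\int t^4g^2e^U\dd t\le\int\big((1+Ct^2)g^2+(1-p^2)g_t^2\big)e^U\dd t.
\]
Normalized near-minimizers therefore have bounded fourth moments in $t$, and they are bounded in $H^1_{\mathrm{loc}}[0,\infty)$. A subsequence converges locally uniformly, without loss of mass, to a function vanishing at $0$. Lower semicontinuity gives $\liminf4\hat\lambda/\sqrt\beta\ge\ell(s)$. The limit function attains $\ell(s)$, which is thus positive. Lemma~\ref{lem:reduction} completes the proof.

(iii) In the variables $(\theta,\phi)$, which range over a square, the weight is proportional to $e^{-\Phi}$ with
\[
\Phi=-\beta(\sin^2\theta-\sin^2\phi)
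-(\epsilon-1)\log\big(\cos(\theta+\phi)\cos(\theta-\phi)\big).
\]
Since $\nabla^2\Phi\ge2(\epsilon-1-\beta)$, the Brascamp--Lieb inequality gives $\lambda\ge(\epsilon-1-\beta)/2$.

Let $u=x+y$, and let $\langle\cdot\rangle$ be the mean on $\Omega$ for $w$. As $\mathsf e(u)\le1$, the Poincar\'e inequality applied to $u$ and $u^2$ yields $\langle u^4\rangle\le5\langle u^2\rangle/\lambda$. Also $-\mathcal Gu=\frac12(\epsilon-\beta+\beta xy)u$ and $xy\le u^2/4$. Using $u$ as a test function, we obtain
\[
\lambda\le\frac{\epsilon-\beta}2+\frac{5\beta}{8\lambda}.
\]
The last term is $o(\lambda)$ because $\sigma\to-\infty$.
\end{proof}

\section{Slow eigenvalue with Kerr term and detuning}

\subsection{Main result}

The mean-field equation of $\cL$ is bistable when $|\eta|<1$, that is, when $\epsilon^2+\Delta^2<4(1+K^2)\alpha^4$ \cite{sun}. In this phase, define
\[
k=\epsilon/\beta,\qquad h=\Delta/\beta,\qquad d=\sqrt{|c|^2-h^2},\qquad\gamma=d-k>0.
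\]
Note that $c\eta=k+ih$.

\begin{theorem}\label{thm:kerr}
Fix $K\in\mathbb R$. Let $\alpha\to\infty$, and let $\epsilon,\Delta$ depend on $\alpha$ with $\inf\epsilon>0$ and $\limsup|\eta|<1$. For large $\alpha$, the spectrum of $\cL$ in $\{\re z>-1\}$ consists of two algebraically simple eigenvalues $0$ and $-\lambda$. The number $\lambda$ is real and, with $Z$ as in \eqref{eq:Z},
\begin{equation}\label{eq:kerr}
\lambda\sim\frac{|c|}Z\sqrt{\frac{d-k}{d+k}}.
\end{equation}
There are corresponding eigenvectors $\rho_\infty,\rho_1$ and a self-adjoint operator $X$ of norm $1$ such that, for every state $\rho$ and every $t\ge3$,
\begin{equation}\label{eq:dynamics}
\big\|T_t\rho-\rho_\infty-e^{-\lambda t}\Tr(X\rho)\rho_1\big\|_1\le e^{-t}.
\end{equation}
The operators $\rho_\infty\pm\rho_1$ are within $o(1)$, in trace norm, of Gaussian states centered at $\pm\alpha\sqrt n\,e^{-i\chi/2}$.
\end{theorem}

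We assume these hypotheses from now on, together with $\eta\to\eta_0$. Lemma~\ref{lem:series} applies, since $nn'=1-|\eta|^2$. The proof is an operator version of Kramers' flux-over-population method. We build an operator $\Sigma$ close to $Z$ times one of the two Gaussian states, and evaluate both sides of $\lambda\Tr(X\Sigma)=-\Tr(X\cL\Sigma)$.

\subsection{Mean-field flow and Husimi measures}

In the variables $\zeta=z/\alpha$ and $\tau=\alpha^2t$, the mean-field vector field is
\[
b(\zeta)=c(\bar\zeta-\eta\zeta-|\zeta|^2\zeta).
\]
Its zero set is $\mathcal Z=\{0,\pm\zeta_*\}$, where $\zeta_*=\sqrt n\,e^{-i\chi/2}$, and its divergence is $-4|\zeta|^2-2k$. The origin is a saddle with eigenvalues $-k\pm d$. At $\pm\zeta_*$ the Jacobian determinant is $4|c|^2n\cos\chi>0$, so these points are hyperbolic sinks. We write $b^0,\mathcal Z^0,\zeta_*^0$ for the same objects at $\eta_0$.

\begin{lemma}\label{lem:energy}
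There is a smooth even function $g:\mathbb C\to\mathbb R$, with $g(0)=0$ and $g\to+\infty$ at infinity, such that $\nabla g=0$ on $\mathcal Z^0$ and, on each compact set,
$b^0\cdot\nabla g\le-c_0\dist(\cdot,\mathcal Z^0)^2$.
\end{lemma}
\begin{proof}
If $\eta_0=0$, we choose $g=|\zeta^2-1|^2-1$, for which $b^0\cdot\nabla g=-4|\zeta|^2|\zeta^2-1|^2$.

In general, the field $b^0/(1+|\zeta|^2)$ reads
$c(\omega+\eta_0|\omega|^2\omega-\omega^3)/(1+|\omega|^2)$ in the coordinate $\omega=1/\zeta$. It therefore extends to the sphere, with a hyperbolic source at infinity. The sign of the divergence excludes closed orbits and homoclinic loops. By the Poincar\'e--Bendixson theorem, the field is Morse--Smale.

Meyer's theorem \cite{meyer} states that a Morse--Smale field without closed orbits on a closed manifold admits a smooth function whose critical points are the zeros, and whose derivative along the field is at most $-c_0$ times the squared distance to them. Such a function is maximal only at a source. We symmetrize it under $\zeta\mapsto-\zeta$ and compose it with a suitable increasing function.
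\end{proof}

Every orbit in $\{g<0\}$ converges to a sink. This bounded set is thus the disjoint union of two open sets $\mathcal O\ni\zeta_*^0$ and $-\mathcal O$. Let $e$ be the unit tangent at $0$ to the unstable branch that leads to $\zeta_*^0$. By Lemma~\ref{lem:energy}, the Hessian of $g$ at $0$ is negative in the direction $e$. Hence a small truncated sector around $e$ lies in $\mathcal O$, and $-g\ge c_0|\zeta|^2$ on it.

Let $\Op(G)=\pi^{-1}\int G(z)\ket z\bra z\dd^2z$, and define the Husimi measure $H_\rho$ of a state by $\int G\dd H_\rho=\Tr(\Op(G)\rho)$. Left multiplication by $a,a^\dagger$ acts on $G$ as $z,\bar z-\partial$. Right multiplication acts as $z-\bar\partial,\bar z$. So if $G$ is smooth and constant outside a compact set,
\begin{gather*}
\frac{\mathrm d}{\mathrm dt}\int G\dd H_{T_t\rho}=\int\mathcal AG\dd H_{T_t\rho},\\
\mathcal A=\frac c2\big((z-\bar\partial)^2-\alpha^2\big)(\partial^2-2\bar z\partial)
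-c\mu(z-\bar\partial)\partial+\text{c.c.}
\end{gather*}
For $1\le R\le C\alpha$, it follows that
\begin{equation}\label{eq:A}
\alpha^{-2}\mathcal A=b\cdot\nabla_\zeta+R^{-2}\mathcal R.
\end{equation}
Here $\mathcal R$ is a differential operator in the variable $z/R$, of order at most $4$ and without term of order $0$. Its coefficients are uniformly bounded when $z/R$ is bounded.

\begin{lemma}[Trapping]\label{lem:trap}
Fix a sufficiently small $\delta>0$. For $1\le R\le\alpha$, put
\[
V_R=\{z\in\alpha\mathcal O:\ -\alpha^2g(z/\alpha)\ge2\delta(R^2+|z|^2)\}.
\]
For large $\alpha$ and every state $\rho$, we have at time $t=\alpha$
\[
H_{T_\alpha\rho}(\mathbb C\setminus\alpha\mathcal O)
\le(1+2/R)H_\rho(\mathbb C\setminus V_R)+CR^{-6}.
\]
\end{lemma}
\begin{proof}
We may assume that $R$ is large. For a small $\theta>0$, set
\[
R_\tau=\min(Re^{\theta\tau},\alpha),\qquad r=R_\tau/\alpha,\qquad
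\Theta=\frac{-g(\zeta)}{r^2+|\zeta|^2}.
\]
Consider the collar $\{\zeta\in\mathcal O:\delta\le\Theta\le2\delta\}$. For small $\delta$ it stays away from $\pm\zeta_*^0$. Since $|b-b^0|=o(1)|\zeta|$, we have there $-b\cdot\nabla g\ge c_1|\zeta|^2$, with $c_1>0$ independent of $\delta$. Also $\delta r^2\le-g\le C|\zeta|^2$. Choosing first $\delta$ and then $\theta$ small, we obtain on the collar
\[
(\partial_\tau+b\cdot\nabla)\Theta
\ge\frac{(c_1-C\delta)|\zeta|^2-4\delta\theta r^2}{r^2+|\zeta|^2}\ge c_0.
\]

Take smooth nonincreasing functions $\psi_0,\dots,\psi_7$, equal to $1$ below $\delta$ and to $0$ above $2\delta$, with $\psi_{j+1}'<0$ on the support of $\psi_j'$. Let $W_j=\psi_j(\Theta)$ on $\mathcal O$ and $W_j=1$ elsewhere. At a point $\zeta_0$ of the collar, use \eqref{eq:A} with the scale $\alpha(r+|\zeta_0|)\ge R_\tau$. At this scale the derivatives of $\Theta$ are bounded, because $g$ vanishes to second order at $0$. Hence
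\[
(\partial_\tau+\alpha^{-2}\mathcal A)W_j
\le-c_0|\psi_j'(\Theta)|+CR_\tau^{-2}\mathbf 1_{\operatorname{supp}\psi_j'}(\Theta)
\]
on the collar, and the left side vanishes elsewhere.

Put $W=\sum_{j=0}^7R_\tau^{-j}W_j$. The coefficients are nonincreasing in $\tau$. For $j<7$, the error term of $W_j$ is absorbed by the negative term of $W_{j+1}$. Thus $(\partial_\tau+\alpha^{-2}\mathcal A)W\le CR_\tau^{-9}$, and the integral of this bound over $0\le\tau\le\alpha^3$ is at most $CR^{-6}$. Finally, $W\ge1$ outside $\mathcal O$, and $W\le(1+2/R)\mathbf 1_{z\notin V_R}$ at $\tau=0$.
\end{proof}

\subsection{Relaxation to two Gaussian states}

For $\zeta\in\mathcal Z$, let $\mathcal U_\zeta$ be conjugation by the displacement that sends the vacuum to $\ket{\alpha\zeta}$. Replace $a$ by $a+\alpha\zeta$ in \eqref{eq:L}. The terms of order $\alpha^3$ cancel, since $b(\zeta)=0$. So the coefficients of $\alpha^{-2}\mathcal U_\zeta^{-1}\cL\,\mathcal U_\zeta$ converge to those of
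\begin{align*}
\cL^\zeta\rho={}&\tfrac c2(\zeta^2-1)[\rho,a^{\dagger2}]+c(2|\zeta|^2+\eta)[a\rho,a^\dagger]\\
&+\tfrac{\bar c}2(\bar\zeta^2-1)[a^2,\rho]+\bar c(2|\zeta|^2+\bar\eta)[a,\rho a^\dagger],
\end{align*}
where the parameters take their limiting values.

On Wigner functions, $\cL^\zeta$ is the Fokker--Planck operator of an Ornstein--Uhlenbeck process. Its drift is the linearization of $b^0$, and its noise is isotropic and proportional to $4|\zeta|^2+2k$. Since $\mathcal S$ corresponds to Schwartz Wigner functions, the semigroup $S^\zeta_\tau$ of $\cL^\zeta$ and its dual preserve $\mathcal S$. Duhamel's formula gives, for fixed $\rho\in\mathcal S$ and $\tau\ge0$,
\begin{equation}\label{eq:duhamel}
\|T_{\tau/\alpha^2}\mathcal U_\zeta\rho-\mathcal U_\zeta S^\zeta_\tau\rho\|_1\to0.
\end{equation}
At $\zeta_*$ the drift is stable. So $S_\tau^{\zeta_*}\rho\to\Tr(\rho)\rho_G$ in $\mathcal S$ as $\tau\to\infty$, where $\rho_G$ is a Gaussian state. Set $\rho^+=\mathcal U_{\zeta_*}\rho_G$ and $\rho^-=J\rho^+J$.

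At the origin, still with limiting parameters, choose $u$ with $cu^2=d-ih$. Then $|u|=1$, and $q(z)=2\re(uz)$ is the unstable coordinate of the linearized flow. We fix the sign of $u$ by $q(e)>0$. Under $S^0_\tau$, the law of the quadrature $ua+\bar ua^\dagger$ evolves as that of
\begin{equation}\label{eq:OU}
\mathrm dq=\gamma q\dd\tau+\sqrt{2k}\dd B_\tau,
\end{equation}
where $B$ is a standard Brownian motion.

\begin{lemma}\label{lem:relax}
Let $\delta>0$. For large $\alpha$ and every state $\rho$, there is $t\le3$ such that $T_t\rho$ lies within $\delta$ of the segment $[\rho^-,\rho^+]$.
\end{lemma}
\begin{proof}
Take any sequence of states $\rho$, and let $\bar\rho=\int_1^2T_t\rho\dd t$. We first localize $\bar\rho$. Let $\Phi$ be compactly supported diffeomorphisms which tend to the identity in $C^\infty$ and send $\mathcal Z$ to $\mathcal Z^0$. Then $\Phi_*b-b^0=o(1)\dist(\cdot,\mathcal Z^0)$ on compact sets. Hence, on each compact set and for large $\alpha$,
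\[
b\cdot\nabla(g\circ\Phi)\le-c_0\dist(\cdot,\mathcal Z)^2.
\]
Given $A$, compose $g\circ\Phi$ with a smooth nondecreasing function that is eventually constant and leaves its values on $|\zeta|\le A$ unchanged. Apply \eqref{eq:A} with $R=\alpha$ to the result, and integrate over $1\le t\le2$. Together with \eqref{eq:number}, this gives
\[
\int_{|z|\le A\alpha}\dist(z,\alpha\mathcal Z)^2\dd H_{\bar\rho}\le C_A,\qquad
H_{\bar\rho}(|z|>A\alpha)\le C/A^2.
\]
Now $\Op(\mathbf 1_{|z|\le R})$ is a compact contraction, diagonal in the Fock basis. So for each $\delta'>0$ there is a fixed $M$ such that, for large $\alpha$,
\[
\Tr\big((P_M+P^++P^-)\bar\rho\big)\ge1-\delta',\qquad P^\pm=\mathcal U_{\pm\zeta_*}P_M.
\]

Next we show that $\Tr(P_M\bar\rho)\to0$. For $Y\in\mathcal S$ we have $\Tr(\bar\rho\,\cL^*Y)=O(1)$. Dividing by $\alpha^2$, we see that every weak-$*$ limit of $\bar\rho$ is invariant under $S^0_\tau$. Its quadrature law is a finite measure without atoms that is invariant for the unstable equation \eqref{eq:OU}. It is therefore zero.

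Thus $\Tr((P^++P^-)T_t\rho)\ge1-2\delta'$ at some $t\in[1,2]$. Since $\|P^+P^-\|\to0$, the state $T_t\rho$ is within $C\sqrt{\delta'}$ of the sum of its four blocks $P^\pm(T_t\rho)P^\pm$ and $P^\pm(T_t\rho)P^\mp$. Up to conjugation by $J$, they have the form $\mathcal U_{\zeta_*}\omega$ or $(\mathcal U_{\zeta_*}\omega)J$, with $\omega=P_M\omega P_M$ in a fixed compact set.

By \eqref{eq:duhamel}, the diagonal blocks are close to multiples of $\rho^\pm$ after a further time $\tau/\alpha^2$, with $\tau$ large and fixed. For the other blocks, use
\[
\cL(\omega J)=(\cL\omega-2\epsilon a\omega a^\dagger)J.
\]
If $\epsilon$ converges, this changes the limiting generator to $\cL^{\zeta_*}-2\epsilon n$. If $\epsilon\to\infty$, the limiting generator on the time scale $(\epsilon\alpha^2)^{-1}$ is $-2n$. In both cases, Duhamel's formula and contractivity give
\[
\limsup\|T_{\tau/\alpha^2}((\mathcal U_{\zeta_*}\omega)J)\|_1\le e^{-c_0\tau}\|\omega\|_1.
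\]
It remains to choose $\delta'$ small and then $\tau$ large.
\end{proof}

\subsection{An almost stationary operator}

We choose $v$ with $|v|=1$ and $|\arg v|<\pi/4$ so that $\kappa=\re(\eta v^2)$ satisfies
\begin{equation}\label{eq:kappa}
\alpha^2\kappa\ge c_0,\qquad \lim(\tfrac12-\kappa)_+<I(\eta_0).
\end{equation}
If $\eta_0=0$, take $v^2=c/|c|$. Then $\alpha^2\kappa=\epsilon/(2|c|)$ and $I(0)=1$.

If $\eta_0\ne0$, it is not a negative real number, since $\re(c\eta_0)\ge0$. The supremum $s\in(0,1)$ of $\re(\eta_0v^2)$ equals $|\eta_0|$ if $\re\eta_0\ge0$, and $|\im\eta_0|$ otherwise. The triangle inequality in the integral defining $I$, preceded in the second case by a shift of the variable, gives
\[
I(\eta_0)\ge I(s)=1-s+s\log s>(\tfrac12-s)_+.
\]
So any fixed $v$ that nearly attains the supremum will do.

For $t\in\mathbb R$, define, with the principal square root,
\[
x(t)=t\sqrt{\frac{1-e^{-v^2t^2}}{t^2}},\qquad
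\jmath(t)=\frac{v^2t}{x(t)},\qquad
\mathrm dm(t)=e^{-\mu v^2t^2}\jmath(t)\dd t.
\]
The curve $x$ is smooth and odd, and it spirals into $\pm1$. We have
$x'(0)=\jmath(0)=v$, $|x(t)|\le|t|$ and $|\jmath(t)|\le C(1+|t|)$. For $t>0$ the curve lies in the right lobe of $\{|x^2-1|<1\}$. This lobe has diameter $\sqrt2$ and is contained in the sector $|\arg x|<\pi/4$.

The measure $\mathrm dm$ is a branch of $(1-x^2)^{\mu-1}\dd x$. By \eqref{eq:kappa} it is finite, even when $\re\mu\le0$. Analytic continuation from $\mu>0$ gives $\int_0^\infty x^j\dd m=m_j$. With $x=x(t)$ and $y=\overline{x(t')}$, set
\[
\Sigma=\iint_{t+t'>0}e^{\beta xy}\Lambda(x,y)\dd m(t)\,\overline{\mathrm dm(t')}\in\mathcal S.
\]

\begin{lemma}\label{lem:sigma}
The operator $\Sigma/Z$ is within $o(1)$, in trace norm, of a state under whose Husimi measure $z/\alpha\to\zeta_*^0$ in probability. With $z=\alpha x(s/\alpha)$ and $\jmath=\jmath(s/\alpha)$,
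\begin{equation}\label{eq:flux}
\cL\Sigma=-\frac12\int_{\mathbb R}e^{-2\kappa s^2}
\Big(c\bar\jmath\,(a^\dagger+\bar z)\ket z\bra{-z}
+\bar c\jmath\,\ket z\bra{-z}(a-z)\Big)\dd s.
\end{equation}
In particular, $\|\cL\Sigma\|_1\le C\alpha^2$.
\end{lemma}
\begin{proof}
Integrate the divergence form \eqref{eq:G} over $t+t'>0$. Only the boundary $t'=-t$ contributes. There $y=-\bar x$ and $e^{\beta xy}\Lambda=\ket z\bra{-z}$, while
$\Lambda_x=\alpha(a^\dagger+\bar z)\Lambda$ and $\Lambda_y=\alpha\Lambda(a-z)$. This proves \eqref{eq:flux}, and the norm bound follows from $|z|\le\sqrt2\alpha$.

Let $\Sigma_0$ be the part of $\Sigma$ with $t,t'>0$. If $t$ and $t'$ have opposite signs, the properties of the lobe give $|x+\bar y|^2\le\min(t^2+t'^2,2)$. By \eqref{eq:kernel}, \eqref{eq:stirling} and \eqref{eq:kappa},
\[
\|\Sigma-\Sigma_0\|_1\le Ce^{\beta(1/2-\kappa)_+}=o(Z).
\]
Write $e^{\beta xy}\Lambda=e^{\alpha^2xy}e^{\alpha xa^\dagger}\ket0\bra0e^{\alpha ya}$ and expand $e^{\alpha^2xy}$. This exhibits $\Sigma_0$ as a sum of positive operators of rank one. Moreover, $\Tr\Sigma_0=\sum_j\omega_j\sim Z$, and
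\[
\Tr\big((a-\alpha\zeta_*)\Sigma_0(a-\alpha\zeta_*)^\dagger\big)
=\alpha^2\sum_j\frac{\beta^j}{j!}|m_{j+1}-\zeta_*m_j|^2.
\]
For $j/\beta$ near $n$, we have $m_{j+1}/m_j\sim\sqrt{j/(j+2\mu)}$, which equals $\zeta_*$ at $j=\beta n$. By the tail bound of Lemma~\ref{lem:series}, the last display is $o(\alpha^2Z)$.
\end{proof}

\subsection{Eigenvectors and eigenvalues}

\begin{prop}\label{prop:slow}
There are $\lambda\ge0$ and eigenvectors $\rho_\infty,\rho_1$ of $\cL$, with eigenvalues $0,-\lambda$, which span the spectral subspace of $\{\re z>-1\}$. They satisfy $\rho_\infty\pm\rho_1=\rho^\pm+o(1)$ and \eqref{eq:dynamics}, where
\[
X=X^\dagger=-JXJ,\qquad\|X\|=1,\qquad T_t^*X=e^{-\lambda t}X.
\]
Moreover, $\Tr(X\Sigma)\sim Z$, $\lambda$ is exponentially small, and for all states $\rho$ and $1\le R\le\alpha$,
\begin{equation}\label{eq:X}
\Tr((1-X)\rho)\le(2+o(1))(1+2/R)H_\rho(\mathbb C\setminus V_R)+CR^{-6}.
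\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:sigma}, $\sup_{t\le3}\|T_t\Sigma-\Sigma\|_1=o(Z)$. Applying Lemma~\ref{lem:relax} to the state $\Sigma_0/\Tr\Sigma_0$, we see that $\Sigma/Z$ is within $o(1)$ of $[\rho^-,\rho^+]$. Its Husimi measure then forces $\Sigma/Z=\rho^++o(1)$. Hence $\sup_{t\le3}\|T_t\rho^\pm-\rho^\pm\|_1\to0$. By Lemma~\ref{lem:relax} again, $T_3\rho$ is within $o(1)$ of $[\rho^-,\rho^+]$, uniformly over states.

The coefficients of $\rho^\pm$ can be read off with the operators $\Op(\mathbf 1_{\pm\alpha\mathcal O})$. So $T_3$ is within $o(1)$, in operator norm, of a uniformly bounded projection onto the span of $\rho^\pm$. The Riesz projection $\mathcal P$ of $T_3$ for the circle $|z-1|=\frac12$ therefore has rank two, and
\[
\|\mathcal P-T_3\|\to0,\qquad\|T_3(1-\mathcal P)\|\to0.
\]
As $\mathcal P$ commutes with $T_t$, we get $\|T_t(1-\mathcal P)\|\le e^{-t}$ for $t\ge3$ and large $\alpha$.

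We now use parity, as in \cite{LR}. The self-adjoint operators $\rho_\infty,\rho_1=\frac12\mathcal P(\rho^+\pm\rho^-)$ span the even and the odd part of the range of $\mathcal P$. They are thus eigenvectors with real eigenvalues. The first has trace $1$, so its eigenvalue is $0$. The second eigenvalue is nonpositive by contractivity. We can write
$\mathcal P\rho=\Tr(\rho)\rho_\infty+\Tr(X\rho)\rho_1$, with $X$ self-adjoint and odd. The properties of $T_3$ give $\|X\|\to1$ and $\Tr(X\rho^+)\to1$. Rescale $X$ and $\rho_1$ so that $\|X\|=1$. Then $\Tr(X\Sigma)\sim Z$, and $\lambda\le C\alpha^2/Z$ by Lemma~\ref{lem:sigma}.

Finally, \eqref{eq:dynamics} at $t=\alpha$ gives
\[
H_{T_\alpha\rho}(\mathbb C\setminus\alpha\mathcal O)=b_0-b_1\Tr(X\rho)+O(e^{-\alpha}),
\]
where $b_0,b_1$ do not depend on $\rho$ and $b_1\to\frac12$. The left side is nonnegative, and $\sup_\rho\Tr(X\rho)=1$ because $X$ is odd. So $b_0-b_1\ge-Ce^{-\alpha}$. Hence
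$b_1\Tr((1-X)\rho)\le H_{T_\alpha\rho}(\mathbb C\setminus\alpha\mathcal O)+Ce^{-\alpha}$,
and Lemma~\ref{lem:trap} gives \eqref{eq:X}.
\end{proof}

From here on, $k,h,d,\gamma,\kappa$ denote their limits whenever they appear in a limiting expression.

\begin{lemma}\label{lem:limit}
Let $F(s)=\erf\big(s\sqrt{\gamma/(2d)}\big)$. Locally uniformly on $\mathbb C^2$,
\[
f(z,z'):=\frac{\bra{\bar z'}X\ket z}{\langle\bar z'|z\rangle}\longrightarrow F(uz+\bar uz').
\]
\end{lemma}
\begin{proof}
Fix $z$ and $\tau$, and let $\rho_\tau=S^0_\tau(\ket z\bra z)$. By \eqref{eq:duhamel} and the eigenvalue equation for $X$, we have $\bra zX\ket z=\Tr(X\rho_\tau)+o(1)$.

As $\tau\to\infty$, the measure $H_{\rho_\tau}$, rescaled by $e^{-\gamma\tau}$, converges to a Gaussian law on $\mathbb Re$. By \eqref{eq:OU}, $q$ has mean $q(z)$ and variance $1+k/\gamma=d/\gamma$ under this law. If the constant $\delta$ in $V_R$ is small, then $V_R$ contains all points $z_1$ of a fixed sector around $e$ with $CR\le|z_1|\le c_0\alpha$. Apply \eqref{eq:X} to $\rho_\tau$, and let $\alpha$, $\tau$ and $R$ tend to infinity in this order. We obtain
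\[
\liminf\bra zX\ket z\ge1-2\,\mathbb P(q<0)=F(q(z)).
\]
Replacing $z$ by $-z$ gives the opposite bound. The entire functions $f$ are locally uniformly bounded, and they converge on the uniqueness set $z'=\bar z$. Montel's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kerr}]
By Proposition~\ref{prop:slow}, it remains to prove \eqref{eq:kerr}, which also shows that $\lambda\neq0$. By \eqref{eq:flux},
\begin{equation}\label{eq:final}
\lambda\Tr(X\Sigma)=\frac12\int_{\mathbb R}e^{-2\kappa s^2}
\Big(c\bar\jmath\bra{-z}X(a^\dagger+\bar z)\ket z
+\bar c\jmath\bra{-z}(a-z)X\ket z\Big)\dd s.
\end{equation}
We first justify passing to the limit under the integral. If $\eta_0\ne0$, the integrand is dominated by $C(1+|s|)^2e^{-c_0s^2}$.

Suppose $\eta_0=0$, and let $s>0$ be large. Our explicit choice of $g$ gives
\[
-g(x(t))=1-e^{-2t^2\re v^2}\ge c_0|x(t)|^2.
\]
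So if $\delta$ is small, $V_{|z|/2}$ contains a disk of radius $c_0|z|$ around $z$. The unit vectors $\psi=\ket z$ and $\psi=(a^\dagger-\bar z)\ket z$ have Husimi measures with Gaussian tails around $z$. For both of them, \eqref{eq:X} yields
\[
\|(1-X)\psi\|^2\le2\langle\psi,(1-X)\psi\rangle\le C|z|^{-6}.
\]
The two matrix elements in \eqref{eq:final} vanish when $X$ is replaced by the identity. They are therefore $O(|z|^{-2})$, and the same holds for $s<0$ by parity. Since $|z|\asymp\min(|s|,\alpha)$, the integrand is dominated by $C(1+|s|)^{-2}$ for $|s|\le\alpha$. By \eqref{eq:kappa}, the range $|s|\ge\alpha$ contributes $O(1/\alpha)$.

For fixed $s$, we have $z\to vs$ and $\jmath\to v$. The two matrix elements equal $e^{-2|z|^2}\partial_zf$ and $e^{-2|z|^2}\partial_{z'}f$ at $z'=-\bar z$. Lemma~\ref{lem:limit} thus gives
\[
\lambda Z\longrightarrow\re(cu\bar v)\sqrt{\frac{2\gamma}{\pi d}}\int_{\mathbb R}e^{-2As^2}\dd s
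=\re(cu\bar v)\sqrt{\frac\gamma{dA}},
\]
where $A=1+\kappa-\frac\gamma d(\im uv)^2$. This number is positive: either $\kappa>0$, or $\eta_0=0$ and $uv=\pm1$.

Write $uv=e^{i\vartheta}$. From $cu^2=d-ih$ and $|c|^2=d^2+h^2$, we get
\[
\re(cu\bar v)=d\cos\vartheta-h\sin\vartheta,\qquad
\kappa=\re\frac{(k+ih)e^{2i\vartheta}}{d-ih},
\]
and, after expanding,
\[
A=\frac{d+k}{d|c|^2}(d\cos\vartheta-h\sin\vartheta)^2.
\]
Since $\lambda\ge0$, we conclude that $\lambda Z\to|c|\sqrt{\gamma/(d+k)}$, which is \eqref{eq:kerr}.
\end{proof}

\begin{remark}
For fixed $\epsilon>0$ and $K,\Delta\in\mathbb R$, formula \eqref{eq:kerr} becomes
\[
\lambda\sim\frac{4\sqrt{1+K^2}}{|\Gamma(\mu)|^2}\,\alpha^{4\re\mu}e^{-2\alpha^2},
\qquad\mu=\frac{\epsilon+i\Delta}{2(1+iK)}.
\]
For $K=\Delta=0$, Theorem~\ref{thm:kerr} agrees with Theorem~\ref{thm:gap}(i), which was proved by a different method. When $(K,\Delta)\ne(0,0)$, our results do not cover the limit $\epsilon\to0$, the threshold $|\eta|\to1$, or the region $|\eta|>1$.
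\end{remark}

\end{document}
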